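\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\meas}{\operatorname{meas}}

\title[Sharp error terms for inverses in matrix groups]{Sharp error terms for the joint distribution of inverses in matrix groups over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

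\begin{document}

\begin{abstract}
Let $G=\GL_n$ ($n\ge2$) or $\SL_n$ ($n\ge3$), and let $x\in G(\F_p)$. We show that the discrepancy of the solutions to $gh=x$ in $G(\F_p)$ has exact order $1/p$, and that it is asymptotic to $2n^2/p$ when $n\ge3$. This improves Perret-Gentil's bound $p^{-1/2+o(1)}$. With counting measure in place of Lebesgue measure, the optimal error is $p^{1-n}$, except for $\SL_3$, where a logarithmic factor is necessary. If the columns of $g$ and the rows of $h$ are restricted to arbitrary sets, the optimal error is $p^{1-n/2}$. For convex sets, the known exponent $1/(4n^2)$ is replaced by one that tends to $1/2$ as $n$ grows. The proofs do not use the Weil conjectures.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, $p$ is a prime, $G$ is one of the groups
\begin{equation}\label{eq:G}
\GL_n\quad(n\ge2)\qquad\text{or}\qquad\SL_n\quad(n\ge3),
\end{equation}
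and $x\in G(\F_p)$ is arbitrary.

\subsection{Previous results}

The solutions to $gh=x$ in $G(\F_p)$ are the pairs
\[A_x(g)=(g,\ g^{-1}x)\in M_n(\F_p)^2\qquad(g\in G(\F_p)).\]
Let $\eta$ be the embedding of $M_n(\F_p)^2$ in $\Omega=[0,1]^{2n^2}$ that replaces each entry $y$ by the fractional part $\{y/p\}$. The \emph{discrepancy} of the solutions is
\[D_x=\sup_{R}\left|\frac{|\{g\in G(\F_p):\eta(A_x(g))\in R\}|}{|G(\F_p)|}-\meas(R)\right|,\]
with $R$ ranging over the products of intervals in $\Omega$. The same supremum over all convex sets is the \emph{isotropic discrepancy} $J_x$.

Using the exponential sum estimates of \cite{FHLOS10}, Hu and Li \cite{HL13} proved that $D_x\to0$ for $\GL_n$, and conjectured the analogue for $\SL_n$, $n\ge3$. Perret-Gentil \cite[Theorem 1.1]{PG18} proved this conjecture. By means of Deligne's theorem and the Fouvry--Katz stratification, he obtained
\begin{equation}\label{eq:PG}
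D_x\ll_n p^{-1/2}(\log p)^{c},\qquad J_x\ll_n\big(p^{-1/2}(\log p)^c\big)^{1/(2n^2)},
\end{equation}
where $c=n^2+1$ for $\GL_n$ and $c=n^2+2$ for $\SL_n$.

Erd\'elyi and T\'oth \cite{ET21} later showed that matrix Kloosterman sums over $\GL_n(\F_p)$ with coefficients not both zero are at most $2p^{n^2-n+1}$ in absolute value. Together with the Erd\H{o}s--Tur\'an--Koksma inequality, this immediately gives
\begin{equation}\label{eq:ET}
D_x\ll_n p^{-1}+p^{1-n}(\log p)^{2n^2}\qquad(G=\GL_n).
\end{equation}
For $\SL_n$, we know of no improvement on \eqref{eq:PG}. For the entries of $g$ alone, see the recent work of Gorodetsky \cite{Gor26}.

\begin{notation}
The symbols $\Prob$ and $\E$ refer to a uniformly chosen $g\in G(\F_p)$, unless another variable is indicated. Implied constants may depend on $n$, but not on $p$ or $x$ unless indicated. We may therefore assume in the proofs that $p$ is large in terms of $n$. An \emph{interval} of $\F_p$ is the reduction of a set of consecutive integers, and a \emph{box} is a product of intervals. We write $\psi(y)=\exp(2\pi iy/p)$, and $\langle u\rangle$ is the span of a vector $u$.
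\end{notation}

\subsection{The exact order of the discrepancy}

The points $\eta(A_x(g))$ lie on a grid of mesh $1/p$. To separate the effect of the grid from the arithmetic, we put
\[\Delta_x(R)=\Prob\big(A_x(g)\in R\big)-\frac{|R|}{p^{2n^2}}\qquad(R\subset M_n(\F_p)^2).\]

\begin{theorem}\label{thm:box}
Let $G$ be as in \eqref{eq:G} and let $x\in G(\F_p)$. For every box $R\subset M_n(\F_p)^2$,
\[\Delta_x(R)\ll\varepsilon_G(p):=\begin{cases}p^{1-n}&\text{if }G\ne\SL_3,\\ p^{-2}(\log p)^{18}&\text{if }G=\SL_3.\end{cases}\]
This is best possible, up to the power of the logarithm for $\SL_3$. More precisely, for $p$ large enough:
\begin{enumerate}
\item if $x\in G(\Z)$ is fixed, then $\max_R|\Delta_x(R)|\gg_x p^{1-n}$;
\item if $G=\SL_3$ and $x=1$, then $\max_R|\Delta_x(R)|\gg p^{-2}(\log p)^2$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:disc}
Uniformly in $x\in G(\F_p)$,
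\[D_x=1-\Big(1-\frac1p\Big)^{2n^2}+O\big(\varepsilon_G(p)\big)\qquad\text{and}\qquad D_x\ge1-\Big(1-\frac1p\Big)^{2n^2}.\]
In particular, $D_x\asymp1/p$ for every group in \eqref{eq:G}, and $D_x\sim2n^2/p$ if $n\ge3$.
\end{corollary}

For $\GL_n$ with $n\ge3$, the order of magnitude $1/p$ already follows from \eqref{eq:ET}. What is new here is the case of $\SL_n$ and the removal of all logarithms from \eqref{eq:ET}. The latter is needed to find the order of $D_x$ for $\GL_2$.

\begin{remark}\label{rem:coset}
For $n\ge3$, the upper bound for $\SL_n$ also holds when $g$ runs over any coset of $\SL_n(\F_p)$ in $\GL_n(\F_p)$, for any $x\in\GL_n(\F_p)$ (see Section \ref{sec:upper}). Hence the discrepancy is $\sim2n^2/p$ in \emph{every} subgroup between these two groups. The corresponding result in \cite[Section 1.2.1]{PG18} requires the index to be $o(\sqrt p)$.
\end{remark}

\subsection{Arbitrary sets of columns and rows}

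For $n\ge3$, equidistribution holds far beyond intervals.

\begin{theorem}\label{thm:sets}
Let $n\ge3$, $G=\GL_n$ or $\SL_n$, and $x\in G(\F_p)$. Let $U_1,\dots,U_n$ and $V_1,\dots,V_n$ be any subsets of $\F_p^n$. The probability that, for all $i$, the $i$th column of $g$ lies in $U_i$ and the $i$th row of $g^{-1}x$ lies in $V_i$ equals
\[\prod_{i=1}^n\frac{|U_i||V_i|}{p^{2n}}+O\big(p^{1-n/2}\big).\]
For every $x$ and every $p\ge5$, there are sets for which the error is $\gg p^{1-n/2}$.
\end{theorem}

In particular, each of the $2n^2$ entries may be restricted to an arbitrary subset of $\F_p$. This fails for $\GL_2$, where the identity $g_{12}(g^{-1})_{21}=g_{21}(g^{-1})_{12}$ constrains the Legendre symbols of four entries. When only one column and one row are restricted, Theorem \ref{thm:sets} reduces to the familiar estimate for dot products between two sets (see e.g.\ \cite{HIKR11}).

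\subsection{Convex sets}

\begin{theorem}\label{thm:convex}
Let $G$ be as in \eqref{eq:G} and let $x\in G(\F_p)$. Then
\[J_x\ll p^{-\theta_n},\qquad\text{where}\quad\theta_n=\max\left(\frac{2n-2}{2n^2+1},\ \frac12-\frac2n\right).\]
\end{theorem}

Thus $\theta_n>1/7$ for all $n\ge 2$, and $\theta_n\to1/2$. In contrast, the exponent of $p$ in \eqref{eq:PG} is $1/(4n^2)$.

\begin{remark}
Here we fall short of the optimal statement. Schmidt \cite{Sch75} showed that any $N$ points in $[0,1]^k$ have isotropic discrepancy $\gg_kN^{-2/(k+1)}$. Therefore $J_x\gg p^{-2\dim G/(2n^2+1)}$, and $J_x$ is not $O(1/p)$. One may expect Schmidt's exponent to be the true one. Theorem \ref{thm:convex} gives asymptotically half of it.
\end{remark}

\section{Tools}

\subsection{Equidistribution and discrepancy}

We represent the elements of $\F_p$ by integers of least absolute value. For $h\in\F_p^k$, let $r(h)=\prod_i\max(1,|h_i|)$. For a box $R\subset\F_p^k$, let
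\[\widehat1_R(h)=p^{-k}\sum_{y\in R}\psi(-h\cdot y),\qquad\text{so that}\quad|\widehat1_R(h)|\le\frac1{r(h)}.\]
Summing this bound over $h$ loses a factor $(\log p)^k$. The next lemma avoids this loss.

\begin{lemma}\label{lem:nolog}
Let $\Phi:\F_p^k\to\C$ satisfy $|\Phi|\le M$. Assume that for each line $L$ parallel to a coordinate axis there is $c_L\in\C$ with $\sum_{h\in L}|\Phi(h)-c_L|^2\le M^2$. Then, for every box $R$,
\[\sum_{h\in\F_p^k}\widehat1_R(h)\Phi(h)\ll_kM.\]
\end{lemma}

\begin{proof}
Let $P_j$ be the operator that averages over the $j$th coordinate. Let $\|F\|_j$ be the largest $\ell^2$ norm of $F$ on a line in the $j$th direction. The mean of a function is its best constant approximation in $\ell^2$, so $\|(1-P_j)\Phi\|_j\le M$. Also $\|P_iF\|_j\le\|F\|_j$, since $P_iF$ is an average of translates of $F$. The $P_j$ commute, and
\[\Phi=\sum_{J\subset\{1,\dots,k\}}\Phi_J,\qquad\text{where}\quad\Phi_J=\prod_{j\in J}(1-P_j)\prod_{i\notin J}P_i\,\Phi.\]
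The function $\Phi_J$ depends only on the coordinates in $J$. It satisfies $|\Phi_J|\le2^kM$, and $\|\Phi_J\|_j\le2^kM$ for all $j\in J$.

For an interval $I$, we have $\sum_t\widehat1_I(t)=1_I(0)\in\{0,1\}$. Summing first over the coordinates outside $J$, we get
\[\Big|\sum_{h\in\F_p^k}\widehat1_R(h)\Phi_J(h)\Big|\le\sum_{h\in\F_p^J}\frac{|\Phi_J(h)|}{r(h)}.\]
The term $h=0$ is $O_k(M)$. We group the other terms according to $\nu\ge0$ and $j\in J$ such that $2^\nu\le|h_j|=\|h\|_\infty<2^{\nu+1}$. By Cauchy--Schwarz, the sum over $h_j$ is $O_k(2^{-\nu/2}M)$. The remaining coordinates contribute a factor $O_k((\nu+1)^{k-1})$. The resulting series in $\nu$ converges.
\end{proof}

For convex sets, we use a mean square form of the Erd\H{o}s--Tur\'an inequality of Colzani, Gigante and Travaglini \cite{CGT11}.

\begin{lemma}\label{lem:convex}
Let $\mu$ be a probability measure on $[0,1)^k$, and let
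\[\Sigma(T)=\sum_{\substack{h\in\Z^k\\0<\|h\|_\infty\le T}}\Big|\int e^{2\pi ih\cdot y}\,d\mu(y)\Big|^2.\]
Let $H\ge1$, and assume that $\Sigma(T)\ll T^2H^{-3}$ for $1\le T\le H$. Then $\mu(C)-\meas(C)\ll_k1/H$ for all convex sets $C\subset[0,1]^k$.
\end{lemma}

\begin{proof}
We view $C\cap[0,1)^k$ as a subset of the torus. By \cite[Section 1]{CGT11}, there is a rapidly decreasing function $\omega$, depending only on $k$, with the following property. For each $j\ge0$, there are trigonometric polynomials $B_j^\pm$ of degree $2^j$ such that
\[B_j^-\le1_C\le B_j^+,\qquad B_j^+(y)-B_j^-(y)\le\omega\big(2^j\operatorname{dist}(y,\partial C)\big).\]
By convexity, the points within distance $t$ of $\partial C$ have measure $O_k(t)$. Hence $\|B_j^\pm-1_C\|_1$ and $\|B_j^\pm-1_C\|_2^2$ are both $O_k(2^{-j})$.

Choose $\nu$ with $2^\nu\le H<2^{\nu+1}$, and write $B_\nu^+=B_0^++\sum_{j=1}^\nu(B_j^+-B_{j-1}^+)$. The term of index $j$ has degree at most $2^j$ and $L^2$ norm $O_k(2^{-j/2})$. By Cauchy--Schwarz and Parseval,
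\[\Big|\int B_\nu^+\,d\mu-\meas(C)\Big|\ll2^{-\nu}+\sum_{j=0}^\nu2^{-j/2}\Sigma(2^j)^{1/2}\ll\frac1H.\]
The same holds for $B_\nu^-$, and $\mu(C)$ lies between the two integrals.
\end{proof}

\subsection{Exponential sums on matrix groups}

For $m\ge1$, let $G_m$ be $\GL_m$ or $\SL_m$, according to the type of $G$. For $a,b\in M_m(\F_p)$, put
\[S_m(a,b)=\frac1{|G_m(\F_p)|}\sum_{g\in G_m(\F_p)}\psi\big(\tr(ag+bg^{-1})\big),\]
and write $S=S_n$. Note that $S_m(a,b)=S_m(b,a)$.

Averaging over unipotent subgroups is the basic device of \cite{ET21}. We use it in the following form, which applies equally to $\SL_m$.

\begin{lemma}\label{lem:cond}
Let $m\ge2$, and let $u,z\in\F_p^m$ be nonzero. Let $K(z)$ be the average of $\psi(\tr(ag+bg^{-1}))$ over the $g\in G_m(\F_p)$ with $gu=z$. Consider the two conditions $az\in\langle u\rangle$ and $bu\in\langle z\rangle$.
\begin{enumerate}
\item If exactly one of them holds, then $K(z)=0$.
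\item If neither holds and $G_m\ne\SL_2$, then $|K(z)|\le1/(p^{m-1}-1)$.
\item If both hold, then $|K(z)|=|S_{m-1}(\bar a,\bar b)|$ for some matrices $\bar a,\bar b$. Here $\bar a=0$ if and only if $\im a\subset\langle u\rangle$, and $\bar b=0$ if and only if $\im b\subset\langle z\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\sigma,\tau\in\SL_m(\F_p)$ with $\sigma e_1=z$ and $\tau e_1=u$. Replacing $(g,a,b)$ by $(\sigma^{-1}g\tau,\tau^{-1}a\sigma,\sigma^{-1}b\tau)$, we may assume that $u=z=e_1$. Write
\[g=\begin{pmatrix}1&\xi\\0&\bar g\end{pmatrix},\qquad a=\begin{pmatrix}a_{11}&*\\\alpha&\bar a\end{pmatrix},\qquad b=\begin{pmatrix}b_{11}&*\\\beta&\bar b\end{pmatrix}.\]
The row vector $\xi$ and the matrix $\bar g\in G_{m-1}(\F_p)$ are uniform and independent. The two conditions become $\alpha=0$ and $\beta=0$, and
\[\tr(ag+bg^{-1})=a_{11}+b_{11}+\xi(\alpha-\bar g^{-1}\beta)+\tr(\bar a\bar g+\bar b\bar g^{-1}).\]
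Averaging over $\xi$ leaves only the $\bar g$ with $\bar g\alpha=\beta$. This gives (1) and (3). It also gives (2), because $G_{m-1}(\F_p)$ is then transitive on nonzero vectors.
\end{proof}

\begin{proposition}\label{prop:point}
Let $m\ge1$, and let $a,b\in M_m(\F_p)$ be not both zero.
\begin{enumerate}
\item If $G_m\ne\SL_2$, then $S_m(a,b)\ll_m p^{1-m}$.
\item If $a=0$ or $b=0$, and $G_m\ne\SL_1,\SL_2$, then $S_m(a,b)\ll_m p^{-m}$.
\end{enumerate}
\end{proposition}

Part (1) for $\GL_m$ is due to Erd\'elyi and T\'oth \cite{ET21}, and part (2) to Hu and Li \cite{HL12}. Both follow quickly from the lemma.

\begin{proof}
By symmetry, we may assume that $b\ne0$, and that $a=0$ in (2). Choose $u$ with $bu\ne0$. If $m\ge2$, then $S_m(a,b)$ is the average of $K(z)$ over $z\ne0$. The $z\in\langle bu\rangle$ make up a proportion $(p-1)/(p^m-1)$ of all $z$.

(1) The case $m=1$ is trivial. If $m\ge2$, then $K(z)\ll p^{1-m}$ for $z\notin\langle bu\rangle$ by Lemma \ref{lem:cond}, and the bound follows.

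(2) Let $G_m\ne\SL_1$. If $b$ has rank one, then $\tr(bg^{-1})$ is a nonzero linear form evaluated at a uniform nonzero vector, so $S_m(0,b)=-1/(p^m-1)$. If $\rk b\ge2$, then Lemma \ref{lem:cond}(1) and (3) give
\[|S_m(0,b)|\ll p^{1-m}\max_{\bar b\ne0}|S_{m-1}(0,\bar b)|.\]
For $G_m=\SL_2$, this is $O(1/p)$. In the other cases, the maximum is $O(1/p)$ by induction.
\end{proof}

\subsubsection{Variation in a direction of rank one}

Let $S^*(a,b)=S(a,b)$ for $(a,b)\ne(0,0)$, and $S^*(0,0)=0$. The next result says that the total variance of $S^*$ along a suitable line is no larger than the square of the bound for a single value.

\begin{proposition}\label{prop:line}
Let $G\ne\SL_3$ be as in \eqref{eq:G}. Let $a,b,e\in M_n(\F_p)$, with $\rk e=1$. Then there is $c\in\C$ such that
\[\sum_{t\in\F_p}|S^*(a+te,b)-c|^2\ll p^{2-2n}.\]
The same holds for $S^*(a,b+te)$.
\end{proposition}

\begin{proof}
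By symmetry, it is enough to prove the first statement. If $b=0$, we take $c=0$ and apply Proposition \ref{prop:point}(2).

Let $b\ne0$. Write $e=u\ell$, with $u$ a column vector and $\ell$ a row vector, so that $\tr(eg)=\ell gu$. Let $K(z)$ be the function attached to $a,b,u$ in Lemma \ref{lem:cond}. Then
\[S(a+te,b)=\sum_{y\in\F_p}\psi(ty)F(y),\qquad\text{where}\quad F(y)=\frac1{p^n-1}\sum_{\substack{z\ne0\\\ell z=y}}K(z).\]
With $c=F(0)$, Parseval's identity shows that the sum to be bounded equals $p\sum_{y\ne0}|F(y)|^2$. It therefore suffices to prove that
\begin{equation}\label{eq:hyper}
\sum_{\ell z=y}|K(z)|\ll1\qquad(y\ne0).
\end{equation}
The affine hyperplane $\{\ell z=y\}$ has $p^{n-1}$ points, and it meets each line through the origin at most once.

Suppose that $bu\ne0$. At most one point of the hyperplane lies in $\langle bu\rangle$. At all other points, $K(z)\ll p^{1-n}$ by Lemma \ref{lem:cond}(1) and (2). This proves \eqref{eq:hyper}.

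Suppose that $bu=0$. Then $K(z)=0$ unless $az\in\langle u\rangle$, in which case $|K(z)|=|S_{n-1}(\bar a,\bar b)|$. At most one point of the hyperplane satisfies $\im b\subset\langle z\rangle$. We bound its contribution by $1$, and at all other points $\bar b\ne0$. Since $G_{n-1}\ne\SL_1,\SL_2$, both parts of Proposition \ref{prop:point} apply.
\begin{itemize}
\item If $\im a\subset\langle u\rangle$, then $\bar a=0$, and each of these terms is $O(p^{1-n})$.
\item Otherwise, the condition $az\in\langle u\rangle$ defines a proper subspace. It meets the hyperplane in at most $p^{n-2}$ points, and each term is $O(p^{2-n})$.
\end{itemize}
In both cases \eqref{eq:hyper} follows.
\end{proof}

\subsubsection{A fourth moment}

The results of this subsection are used only for Theorem \ref{thm:convex}. The group $\Gamma=\GL_n(\F_p)^2$ acts on $M_n(\F_p)^2$ by
\[(\gamma,\delta)\cdot(a,b)=(\gamma a\delta^{-1},\ \delta b\gamma^{-1}).\]
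Let $\kappa$ be the number of orbits. Then
\begin{equation}\label{eq:kappa}
\kappa\ll p^n.
\end{equation}
To see this, view $(a,b)$ as the endomorphism $(v,v')\mapsto(av',bv)$ of the $\Z/2$-graded space $\F_p^n\oplus\F_p^n$. Orbits correspond to graded isomorphism classes. The endomorphism is a graded direct sum of an invertible part and a nilpotent part. The first is determined by a conjugacy class in some $\GL_m(\F_p)$ with $m\le n$, which gives $O(p^n)$ possibilities. The second has a Jordan basis of homogeneous vectors, which gives $O(1)$ possibilities.

For $d\in\F_p^\times$, let $S^{(d)}(a,b)$ be the average of $\psi(\tr(ag+bg^{-1}))$ over the $g$ of determinant $d$. Put $S^\sharp=\max_d|S^{(d)}|$. This function is constant on $\Gamma$-orbits, and $|S|\le S^\sharp$ for both types of group. As in Kloosterman's original argument \cite{Klo26}, we will play this invariance against a fourth moment.

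\begin{proposition}\label{prop:fourth}
We have $\sum_O|O|\,S^\sharp(O)^4\ll p^{n+4}$, where $O$ runs over the $\Gamma$-orbits.
\end{proposition}

\begin{proof}
By orthogonality, the sum is at most
\[\sum_d\sum_{a,b}|S^{(d)}(a,b)|^4\le\frac{p^{2n^2}\mathcal N}{|\SL_n(\F_p)|^4},\]
where $\mathcal N$ is the number of solutions in $\GL_n(\F_p)$ to
\[g_1+g_2=g_3+g_4,\qquad g_1^{-1}+g_2^{-1}=g_3^{-1}+g_4^{-1}.\]
By \eqref{eq:kappa}, it suffices to show that $\mathcal N\le\kappa|\Gamma|$.

Given a solution, put $y=g_1-g_3=g_4-g_2$, $\gamma=g_4g_1^{-1}$ and $\delta=g_2^{-1}g_3$. The second equation reads $g_1^{-1}yg_3^{-1}=g_4^{-1}yg_2^{-1}$, that is, $\gamma y=y\delta$. Moreover, $g_1-y=g_3=g_2\delta=(\gamma g_1-y)\delta$, so
\[g_1-\gamma g_1\delta=y-y\delta.\]
This equation is linear in $g_1$, and the solution is determined by $(\gamma,\delta,y,g_1)$. Let $N(\gamma,\delta)$ be the number of $y\in M_n(\F_p)$ with $\gamma y=y\delta$. Then, by Cauchy--Schwarz,
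\[\mathcal N\le\sum_{\gamma,\delta}N(\gamma,\delta)N(\gamma,\delta^{-1})\le\sum_{\gamma,\delta}N(\gamma,\delta)^2.\]
The maps $y\mapsto\gamma y-y\delta$ and $y\mapsto y\gamma-\delta y$ are adjoint for the trace form, so $N(\gamma,\delta)=N(\delta,\gamma)$. Thus $N(\gamma,\delta)^2$ is the number of fixed points of $(\gamma,\delta)$ on $M_n(\F_p)^2$. By Burnside's lemma, the last sum equals $\kappa|\Gamma|$.
\end{proof}

\section{Proofs of Theorem \ref{thm:box} and Corollary \ref{cor:disc}}

\subsection{The upper bound}\label{sec:upper}

We identify $M_n(\F_p)^2$ with $\F_p^{2n^2}$. For $h=(h_1,h_2)$, we have
\begin{equation}\label{eq:freq}
\E\,\psi\big(h\cdot A_x(g)\big)=S(h_1^t,\ xh_2^t).
\end{equation}
Put $\Phi(h)=S^*(h_1^t,xh_2^t)$. By Fourier inversion,
\[\Delta_x(R)=\sum_h\widehat1_R(h)\Phi(h).\]
Proposition \ref{prop:point}(1) gives $\Phi\ll p^{1-n}$. For $\SL_3$, we conclude with $\sum_h1/r(h)\ll(\log p)^{18}$.

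Now let $G\ne\SL_3$. When $h$ moves parallel to a coordinate axis, one of the matrices $h_1^t$, $xh_2^t$ moves in a direction of rank one, and the other stays fixed. By Proposition \ref{prop:line}, Lemma \ref{lem:nolog} applies with $M\ll p^{1-n}$. This proves the upper bound.

For the coset $g_0\SL_n(\F_p)$ in Remark \ref{rem:coset}, the right-hand side of \eqref{eq:freq} becomes $S(h_1^tg_0,\ g_0^{-1}xh_2^t)$, and the argument is unchanged.

\subsection{The lower bounds}

\subsubsection{Proof of (1)}

Let $y=x^{-1}e_1\in\Z^n\setminus\{0\}$, and write $g'=g^{-1}x$. If $g_{i1}=0$ for all $i\ge2$, then $g'y=g^{-1}e_1\in\langle e_1\rangle$. In particular, $\sum_jg'_{2j}y_j=0$ in $\F_p$.

Let $L=\lfloor(p-1)/\|y\|_1\rfloor$, and choose signs $\epsilon_j$ with $\epsilon_jy_j\ge0$. Consider the box $R$ defined by
\[g_{i1}=0\quad(2\le i\le n),\qquad\epsilon_jg'_{2j}\in\{1,\dots,L\}\quad(1\le j\le n).\]
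On $R$, the sum $\sum_jg'_{2j}y_j$ is represented by an integer in $[1,p-1]$. So $R$ contains no point $A_x(g)$, and $|\Delta_x(R)|=p^{1-n}(L/p)^n\gg_xp^{1-n}$.

\subsubsection{Proof of (2)}

Let $g\in\SL_3(\F_p)$, and let $y$ be the lower right $2\times2$ block of $g^{-1}$. Then $g_{11}=\det y$. The number of elements of $\SL_3(\F_p)$ with a given lower right block is $p^4$, $p^3(p-1)$ or $0$, according as the block has rank $2$, $1$ or $0$. There are $O(p^3)$ singular blocks, so $y$ is within $O(p^{-2})$ of the uniform distribution in total variation. With $I=\{1,\dots,(p-1)/2\}$, it follows that
\begin{equation}\label{eq:SL3}
\E\big(1_{I^4}(y)\,\psi(g_{11})\big)=\frac{|W|^2}{p^4}+O(p^{-2}),\qquad\text{where}\quad W=\sum_{s,t\in I}\psi(st).
\end{equation}
For $s\in I$, the sum $\sum_{t\in I}\sin(2\pi st/p)$ equals $\frac12\cot\frac{\pi s}{2p}$ if $s$ is odd, and $-\frac12\tan\frac{\pi s}{2p}$ if $s$ is even. Hence $\operatorname{Im}W=\frac{p}{2\pi}\log p+O(p)$, and \eqref{eq:SL3} is $\gg p^{-2}(\log p)^2$ in absolute value.

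Let $R_t$ be the box defined by $y\in I^4$ and $g_{11}\in\{0,\dots,t\}$, with $R_{-1}=\emptyset$. Since $\psi$ has mean zero, the left-hand side of \eqref{eq:SL3} equals
\[\sum_{t=0}^{p-1}\psi(t)\big(\Delta_1(R_t)-\Delta_1(R_{t-1})\big).\]
By partial summation, this is $O(\max_t|\Delta_1(R_t)|)$, which proves (2).

\subsection{Proof of Corollary \ref{cor:disc}}

Let $k=2n^2$. The cube $[0,1-1/p]^k$ contains all the points $\eta(A_x(g))$, which gives the lower bound.

For the upper bound, let $R\subset\Omega$ be a product of intervals. Then $\eta^{-1}(R)$ is a box. The density in $\F_p$ of each of its sides differs by at most $1/p$ from the length of the corresponding side of $R$. If $s_i,t_i\in[0,1]$ and $|s_i-t_i|\le1/p$, then
\[\prod_is_i-\prod_it_i\le\prod_is_i-\prod_i\max(s_i-1/p,0)\le1-(1-1/p)^k,\]
because the middle expression is nondecreasing in each $s_i$ (compare \cite[Lemma 3.9]{Nie92}). Hence $|\eta^{-1}(R)|/p^k$ and $\meas(R)$ differ by at most $1-(1-1/p)^k$. We conclude with Theorem \ref{thm:box}. \qed

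\section{Proof of Theorem \ref{thm:sets}}

Let $v_1,\dots,v_n$ be the columns of $g$, and $w_1,\dots,w_n$ the rows of $g^{-1}$, so that $w_i\cdot v_j=\delta_{ij}$. The rows of $g^{-1}x$ are the $w_ix$. After replacing $V_i$ by $V_ix^{-1}$, we may assume that $x=1$.

\subsection{The upper bound}

We replace the $2n$ indicator functions by their means, one at a time. It then suffices to show that
\begin{equation}\label{eq:Lambda}
\Lambda:=\E\prod_{i=1}^nf_i(v_i)\phi_i(w_i)\ll p^{1-n/2}
\end{equation}
whenever the functions $f_i,\phi_i:\F_p^n\to\C$ are bounded by $1$ and one of them has mean zero. The group $G(\F_p)$ is stable under $g\mapsto(g^{-1})^t$ and under conjugation by permutation matrices. We may therefore assume that $\phi_1$ has mean zero.

For $\xi_2,\dots,\xi_n\in\F_p$, replace each $v_j$ with $j\ge2$ by $v_j+\xi_jv_1$. This preserves the distribution of $g$. It fixes $v_1,w_2,\dots,w_n$, and it replaces $w_1$ by $w=w_1-\sum_{j\ge2}\xi_jw_j$. As the $\xi_j$ vary, $w$ runs once over the affine hyperplane $\mathcal H=\{w:w\cdot v_1=1\}$, and $\xi_j=-w\cdot v_j$. Averaging over the $\xi_j$, we obtain
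\begin{equation}\label{eq:shear}
|\Lambda|\le\E\,\Big|\E_{w\in\mathcal H}\ \phi_1(w)\prod_{j=2}^nf_j\big(v_j-(w\cdot v_j)v_1\big)\Big|.
\end{equation}

For $j\ge2$, we expand
\[f_j(v_j+tv_1)=\sum_{s\in\F_p}c_j(s)\psi(st),\qquad\text{with}\quad\sum_s|c_j(s)|^2\le1.\]
The coefficients $c_j(s)$ depend on $g$, but not on $w$. In \eqref{eq:shear}, we replace the factors of index $j=2,\dots,n$ successively by $c_j(0)$. This gives $|\Lambda|\le\Lambda_1+\dots+\Lambda_n$, where
\[\Lambda_1=\E\,\big|\E_{w\in\mathcal H}\,\phi_1(w)\big|,\qquad\Lambda_j=\E\,\Big|\sum_{s\ne0}c_j(s)\widehat\Theta_j(sv_j)\Big|\quad(j\ge2),\]
and
\[\Theta_j(w)=\phi_1(w)\prod_{i>j}f_i\big(v_i-(w\cdot v_i)v_1\big),\qquad\widehat\Theta_j(y)=\E_{w\in\mathcal H}\,\Theta_j(w)\psi(-w\cdot y).\]

Let $j\ge2$. The function $\widehat\Theta_j$ depends only on the columns $v_i$ with $i\ne j$. By Parseval's identity, $\sum_{y\in\F_p^n}|\widehat\Theta_j(y)|^2\le p$. Given these columns and $\det g$, the column $v_j$ is uniform on an affine hyperplane that does not contain $0$. The vectors $sv_j$, with $s\ne0$ and $v_j$ in this hyperplane, are pairwise distinct. By Cauchy--Schwarz,
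\[\Lambda_j^2\le\E\sum_{s\ne0}|\widehat\Theta_j(sv_j)|^2\le p^{1-n}\cdot p.\]

To bound $\Lambda_1$, put $\widehat\phi_1(y)=p^{-n}\sum_w\phi_1(w)\psi(-w\cdot y)$. Since $\widehat\phi_1(0)=0$, we have $\E_{w\in\mathcal H}\,\phi_1(w)=\sum_{s\ne0}\psi(s)\widehat\phi_1(sv_1)$. Each $sv_1$ is a uniform nonzero vector, so
\[\Lambda_1^2\le(p-1)\sum_{s\ne0}\E\,|\widehat\phi_1(sv_1)|^2\le\frac{(p-1)^2}{p^n-1}\le p^{2-n}.\]
This proves \eqref{eq:Lambda}.

\subsection{The lower bound}

Since $p\ge5$, there are nontrivial multiplicative characters $\chi_1,\dots,\chi_n$ of $\F_p$ whose product is trivial. The function $f(y_1,\dots,y_n)=\prod_i\chi_i(y_i)$ has mean zero on $\F_p^n$.

As $n\ge3$, the pair $(w_1,v_2)$ is uniform among the $(p^n-1)(p^{n-1}-1)$ pairs of nonzero vectors with $w\cdot v=0$. Writing $\tau(\chi)$ for the Gauss sum, we have
\[\sum_{w\cdot v=0}f(w)f(v)=(p-1)^n\sum_{y_1+\dots+y_n=0}f(y)=\frac{(p-1)^{n+1}}p\prod_{i=1}^n\tau(\chi_i).\]
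Since $|\tau(\chi_i)|=\sqrt p$, it follows that $|\E f(w_1)f(v_2)|\gg p^{1-n/2}$.

The positive and negative parts of $\operatorname{Re}f$ and $\operatorname{Im}f$ are convex combinations of indicator functions. By bilinearity, the error in Theorem \ref{thm:sets} is $\gg p^{1-n/2}$ for some sets $V_1$ and $U_2$, all the other sets being $\F_p^n$. \qed

\section{Proof of Theorem \ref{thm:convex}}

We apply Lemma \ref{lem:convex} to the distribution of $\eta(A_x(g))$. For $1\le T\le\sqrt p$, let
\[B_T=\{(h_1^t,\ xh_2^t)\bmod p:\ h\in M_n(\Z)^2,\ 0<\|h\|_\infty\le T\}.\]
By \eqref{eq:freq}, we have $\Sigma(T)=\sum_{(a,b)\in B_T}|S(a,b)|^2$.

Proposition \ref{prop:point}(1) gives $\Sigma(T)\ll T^{2n^2}p^{2-2n}$. So Lemma \ref{lem:convex} applies with $H=p^{(2n-2)/(2n^2+1)}$. It remains to obtain the exponent $1/2-2/n$, and we may assume that $n\ge5$. We will sort the pairs $(a,b)$ according to $s=\rk a+\rk b$, which is constant on $\Gamma$-orbits.

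\subsection{Orbits}

\begin{lemma}\label{lem:orbit}
Let $O$ be the $\Gamma$-orbit of $(a,b)$, and let $s=\rk a+\rk b$. There is an integer $o$ such that
\[|O|\gg p^o,\qquad|O\cap B_T|\ll T^o,\qquad o\ge s(2n-s).\]
Moreover, $o\ge3n^2/4$ if $s>n/2$.
\end{lemma}

\begin{proof}
Let $o$ be the rank of the linear map $(X,Y)\mapsto(Xa-aY,\ Yb-bX)$ on $M_n(\F_p)^2$. The stabilizer of $(a,b)$ consists of the invertible pairs in the kernel of this map. Hence $|O|\ge|\Gamma|/p^{2n^2-o}\gg p^o$.

For the same reason, the orbit of $(a,b)$ under $\GL_n(\overline\F_p)^2$ has dimension $o$. It is the image of a rational map of bounded degree, so its Zariski closure has degree $O(1)$ by B\'ezout's theorem. A variety of dimension $o$ and degree $O(1)$ has $O(|Q|^o)$ points with all coordinates in a given finite set $Q$. Since $B_T$ lies in the image of such a grid, with $|Q|\ll T$, under a linear automorphism, we get $|O\cap B_T|\ll T^o$.

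Let $r_1=\rk a$ and $r_2=\rk b$. The map $(X,Y)\mapsto Xa-aY$ has rank $r_1(2n-r_1)$. Its kernel contains all pairs with $Xa=0$ and $aY=0$. For these pairs, $Yb$ and $bX$ run independently over two spaces of dimension $r_2(n-r_1)$. A matrix in both spaces vanishes on $\ker b$ and has its image in $\im b$, so the intersection has dimension at most $r_2^2$. Therefore
\[o\ge r_1(2n-r_1)+2r_2(n-r_1)-r_2^2=s(2n-s).\]
This is at least $3n^2/4$ if $n/2<s\le3n/2$. If $s>3n/2$, then $r_1>n/2$, and $o\ge r_1(2n-r_1)\ge3n^2/4$.
\end{proof}

\subsection{Small matrices of low rank}

The next count follows Katznelson's method for integer matrices \cite{Kat94}. Sharp counts modulo $p$ for nonsquare matrices are given in \cite{ELS22}.

\begin{lemma}\label{lem:rank}
Let $0\le r\le n/2$ and $1\le T\le\sqrt p$. The number of $h\in M_n(\Z)$ with $\|h\|_\infty\le T$ and rank $r$ modulo $p$ is $O(T^{rn}\log p)$.
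\end{lemma}

\begin{proof}
The case $r=0$ is clear, so let $r\ge1$. Let $j\ge r$ be the rank of $h$ over $\mathbb Q$. Let $\mathcal L$ be the intersection of $\Z^n$ with the rational row space of $h$; this is a primitive lattice of rank $j$. The row space of $h$ modulo $p$ is a subspace $U$ of dimension $r$ in $\mathcal L/p\mathcal L\subset\F_p^n$. Given $\mathcal L$, there are $O(p^{r(j-r)})$ choices for $U$.

The rows of $h$ lie in the preimage $\mathcal L'$ of $U$ in $\mathcal L$, which has index $p^{j-r}$. The lattice $\mathcal L'$ contains $j$ independent vectors of length $O(T)$. Hence $\det\mathcal L'\ll T^j$, and $\mathcal L'$ has $O(T^j/\det\mathcal L')$ points in $[-T,T]^n$.

By a theorem of Schmidt \cite{Sch68}, there are $O(Z^n)$ primitive lattices of rank $j$ in $\Z^n$ with determinant at most $Z$. We split the values of $\det\mathcal L$ into $O(\log p)$ dyadic ranges $(Z/2,Z]$. For a given $j$, each range contributes
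\[\ll Z^np^{r(j-r)}\Big(\frac{T^j}{Zp^{j-r}}\Big)^n=T^{rn}\Big(\frac{T^n}{p^{n-r}}\Big)^{j-r}\le T^{rn}.\qedhere\]
\end{proof}

\subsection{Conclusion}

Let $H=p^{1/2-2/n}$ and $1\le T\le H$. By Lemma \ref{lem:rank}, for $s\le n/2$ there are $O(T^{sn}(\log p)^2)$ pairs in $B_T$ with $\rk a+\rk b=s$. We distinguish three ranges.

\emph{The case $s=1$.} By Proposition \ref{prop:point}(1), the contribution to $\Sigma(T)$ is
\begin{equation}\label{eq:s1}
\ll T^np^{2-2n}(\log p)^2.
\end{equation}

\emph{The case $2\le s\le n/2$.} Proposition \ref{prop:fourth} and Lemma \ref{lem:orbit} give $|S(a,b)|^4\ll p^{n+4-s(2n-s)}$. The contribution of each such $s$ is therefore
\begin{equation}\label{eq:s2}
\ll T^{sn}p^{(n+4-s(2n-s))/2}(\log p)^2.
\end{equation}

\emph{The case $s>n/2$.} We sum over the corresponding orbits. By Cauchy--Schwarz, Proposition \ref{prop:fourth}, Lemma \ref{lem:orbit} and \eqref{eq:kappa}, the contribution is at most
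\begin{equation}\label{eq:s3}
\Big(\sum_O|O|\,S^\sharp(O)^4\Big)^{1/2}\Big(\sum_O\frac{|O\cap B_T|^2}{|O|}\Big)^{1/2}\ll p^{n+2}\Big(\frac{T^2}p\Big)^{3n^2/8}.
\end{equation}

We evaluate these bounds at $T=H$, where $T^n=p^{n/2-2}$.
\begin{itemize}
\item The bound \eqref{eq:s1} is $p^{-3n/2}(\log p)^2$.
\item The exponent of $p$ in \eqref{eq:s2} is $n/2+2-2s-s(n-s)/2$. This is at most $-n/2$, since $s\ge2$ and $s(n-s)\ge2(n-2)$.
\item The bound \eqref{eq:s3} is $p^{2-n/2}$.
\end{itemize}
As $n\ge5$, all three are $O(p^{-1/2})$, and hence $O(1/H)$. In each of them, $T$ occurs with an exponent at least $2$. Thus $\Sigma(T)\ll(T/H)^2H^{-1}$ for $1\le T\le H$, and Lemma \ref{lem:convex} gives $J_x\ll1/H$. \qed

\end{document}
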